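\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{Deformation of minimal Moishezon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a smooth family of non-uniruled Moishezon manifolds of any dimension, the number of components of the negative part of the canonical class is constant. In particular, nefness of the canonical line bundle in codimension one is a deformation invariant. No K\"ahler assumption is made on the total space or on any fiber.

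Next, we prove that if one fiber has semiample canonical line bundle, then on every fiber each component of the stable canonical base locus has dimension at least three and codimension at least two. Hence semiampleness passes from one fiber to all fibers, and all generalized plurigenera are constant, when the dimension is at most four or the Kodaira dimension is at most one. Up to abundance on one fiber, this proves a conjecture of M.-L. Li--S. Rao--K. Wang for Moishezon fourfolds. It also shows that every deformation of a minimal fourfold of general type is minimal of general type.
\end{abstract}
\maketitle

\section{Introduction: main results and corollaries}

A \emph{smooth family} $\pi:\cX\to\Delta$ is a proper holomorphic submersion onto a disk, with connected fibers $X_t$ of dimension $n\ge2$. We call it a \emph{Moishezon family} if every fiber is a Moishezon manifold.

J. A. Wi\'sniewski \cite{Wi91} shows that nefness of the canonical line bundle is constant in smooth projective families. M.-L. Li--S. Rao--K. Wang \cite{LRW25} treat adjoint bundles and semiampleness over a disk, as well as K\"ahler families of threefolds. They conjecture the following \cite[Conjecture 1.13]{LRW25}: if the fibers of a smooth family are K\"ahler, or only bimeromorphic to K\"ahler manifolds, and one $K_{X_t}$ is nef, then all $K_{X_t}$ are semiample and the numbers $h^i(X_t,mK_{X_t})$, $m\ge1$, are constant.

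Much is now known in the K\"ahler case. Li--X.-L. Liu--Rao \cite{LLR26} prove the invariance of nefness for K\"ahler morphisms in all dimensions; see also L. Wang \cite{Wa26} and J. Chen--Rao--K. Wang \cite{CRW26a,CRW26b}. The invariance of plurigenera is proved in \cite{LPWZ26,HL26}.

The arguments for nefness start from an extremal ray, or from a $K$-negative rational curve of least area. This starting point is missing on a non-K\"ahler fiber, where an effective curve can be homologous to zero. Such fibers cannot be avoided. M.-L. Li \cite{Li26} shows that smooth limits of canonically polarized manifolds are projective for $n\le3$, but can be non-K\"ahler Moishezon manifolds for every $n\ge4$. In this paper we study Moishezon families without deforming any curve.

\subsection{Deformation of minimality in codimension one}
For a non-uniruled Moishezon manifold $X$, let $N(K_X)$ be the negative part of the divisorial Zariski decomposition of $K_X$, and let $r(X)$ be the number of its components. If $X$ has a minimal model, these components are the divisors contracted on it. One says that $K_X$ is \emph{nef in codimension one} if $r(X)=0$.

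\begin{theo}[= Theorem \ref{A}]\label{introA}
Let $\pi:\cX\to\Delta$ be a Moishezon family with a non-uniruled fiber. Then $r(X_t)$ is independent of $t$. In particular, if one $K_{X_t}$ is nef in codimension one, then all of them are.
\end{theo}

For surfaces this reflects Kodaira's stability of $(-1)$-curves \cite{Ko63}. For projective families, statements of this kind are obtained by extending the steps of a minimal model program from the central fiber, as in J. Koll\'ar--S. Mori \cite{KM92} and T. de Fernex--C. Hacon \cite{dFH11}. We use instead a semicontinuity theorem for second cohomology (Proposition \ref{semi}). It is proved by comparing two monodromy actions on surface sections, which differ by a Weyl group.

\subsection{Deformation of semiampleness}
Our second theorem restricts the whole base locus.

\begin{theo}[= Theorem \ref{B}]\label{introB}
Let $\pi:\cX\to\Delta$ be a Moishezon family such that some $K_{X_{t_0}}$ is semiample, and set $\kappa=\kappa(X_{t_0})$. Then for every $t$, each irreducible component $B'$ of the stable base locus of $K_{X_t}$ satisfies
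$$\max\{3,n-\kappa\}\le\dim B'\le n-2.$$
\end{theo}

The two bounds are incompatible when $n\le4$ or $\kappa\le1$.

\begin{coro}[= Corollary \ref{C}]\label{introC}
In Theorem \ref{introB}, assume that $n\le4$ or $\kappa\le1$. Then every $K_{X_t}$ is semiample, $K_\cX$ is $\pi$-semiample over a Zariski neighborhood of each point of $\Delta$, and $h^i(X_t,mK_{X_t})$ is independent of $t$ for all $i\ge0$ and $m\ge1$.
\end{coro}

For manifolds of general type, nothing has to be assumed about the other fibers. In dimension at most four, this removes the K\"ahler hypothesis from \cite[Corollary 1.4]{LRW25}.

\begin{coro}[= Corollary \ref{D}]
Let $\pi:\cX\to\Delta$ be any smooth family such that some $K_{X_{t_0}}$ is nef and big. Then every fiber is isomorphic in codimension one to a projective minimal model of general type. If $n\le4$, then every $K_{X_t}$ is semiample and big.
\end{coro}

We do not prove the full conjecture of \cite{LRW25}. The case $n\ge5$, $\kappa\ge2$ remains open beyond the bounds of Theorem \ref{introB}, and we do not treat non-Moishezon fibers. Nor do we address abundance on the initial fiber; see Remark \ref{nef}.

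\section{Preliminaries: negative parts, minimal models and markings}

Cohomology has real coefficients. We write $a(v;Y,\Theta)$ for the log discrepancy of a divisorial valuation $v$, and call $v$ \emph{crepant} over $Y$ if $a(v;Y)=1$. A property holds for \emph{very general} $t$ if it holds outside a countable set.

\subsection{Negative parts}
For a pseudo-effective $\mathbb R$-divisor $L$ on a projective manifold, let $N(L)=\sum_D\sigma_D(L)D$ be its negative part. We use the following facts from \cite[Chapter III]{Na04}.
\begin{enumerate}[(N1)]
\item The function $\sigma_D$ is subadditive, vanishes on nef divisors, and is unchanged by birational pullback. It satisfies $\sigma_D(L)\le\ord_DL$ for $L\ge0$. For $A$ ample, $\sigma_D(L+\varepsilon A)$ increases to $\sigma_D(L)$ as $\varepsilon\downarrow0$.
\item The components of $N(L)$ have linearly independent cohomology classes.
\item Adding an effective exceptional divisor $F$ to a birational pullback adds $F$ to the negative part. In particular, $N(q^*P+F)=F$ if $P$ is nef and $F\ge0$ is $q$-exceptional.
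\end{enumerate}

Let $X$ be a non-uniruled Moishezon manifold and $\mu:W\to X$ a modification from a projective manifold. Then $K_W$ is pseudo-effective by \cite{BDPP13}, and $N(K_W)=N(\mu^*K_X)+K_{W/X}$. We set $N(K_X):=\mu_*N(K_W)$, which does not depend on $W$, and denote its coefficients by $\sigma_D(K_X)$.

The components of $N(K_X)$ have independent classes in $H^2(X)$. Indeed, a relation between them would pull back to a relation between components of $N(K_W)$. Recall also that $b_2(W)-b_2(X)$ is the number of $\mu$-exceptional prime divisors.

\subsection{Moishezon families and minimal models}

\begin{theo}\label{known}
Let $\pi:\cX\to\Delta$ be a Moishezon family.
\begin{enumerate}[$(1)$]
\item Over a small disk around any point of $\Delta$, there is a modification $\cW\to\cX$ with $\cW$ smooth and projective over that disk \cite{RT21}, \cite[Corollary 22]{Ko22}.
\item The plurigenera of $X_t$ are independent of $t$ \cite[Theorem 1.2]{RT22}.
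\item If one fiber is uniruled, then all fibers are \cite[Proposition 2.3]{Fj81}.
\end{enumerate}
\end{theo}

We need the following special case of O. Fujino's analytic version of \cite{BCHM10}.

\begin{theo}[{\cite[Theorem 1.2]{Fu22}}]\label{mm}
Let $(\cW,\Theta)$ be a klt pair, projective over a disk, with $\Theta$ relatively big and $K_\cW+\Theta$ relatively pseudo-effective. Over a neighborhood of any smaller closed disk $\mathbb D$ it has a log terminal model $\cW\dashrightarrow\cY$. That is:
\begin{enumerate}[$(1)$]
\item $\cY$ is normal, projective over the base, and $\mathbb Q$-factorial over $\mathbb D$;
\item the map is bimeromorphic and its inverse contracts no divisor;
\item $K_\cY+\Theta_\cY$ is nef over $\mathbb D$, where $\Theta_\cY$ is the image of $\Theta$;
\item the log discrepancy of every contracted divisor strictly increases.
\end{enumerate}
\end{theo}

We also use the negativity lemma \cite[Lemma 3.39]{KM98}: if $f$ is a proper bimeromorphic morphism, $-E$ is $f$-nef and $f_*E\ge0$, then $E\ge0$.

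\subsection{Markings of smoothings of du Val surfaces}\label{mark}
Consider a flat proper family of surfaces over a germ, whose central fiber $S$ has du Val singularities. Let $S'\to S$ be the minimal resolution. The reflections in the exceptional curves generate a finite Weyl group $\mathsf W$ acting on $H^2(S')$. Each $\mathsf W$-orbit contains exactly one \emph{dominant} class, that is, one having nonnegative degree on every exceptional curve.

By the theorem of Brieskorn and Tyurina \cite[Theorem 4.28]{KM98}, the family has a simultaneous minimal resolution after a finite base change. It is pulled back from simultaneous resolutions of the versal deformations of the singular points. If $S_b$ is a nearby smooth fiber, parallel transport in this resolution gives an isomorphism
$$\psi:H^2(S')\longrightarrow H^2(S_b),$$
which we call a \emph{marking}.

Any two markings of $S_b$ differ by an element of $\mathsf W$. Indeed, they are induced by diffeomorphisms that agree, up to isotopy, outside small neighborhoods of the singular points. So their quotient fixes the orthogonal complement of the exceptional curves and preserves the root lattice of each singular point. It acts trivially on the discriminant group of that lattice, which is the first homology of the link. An isometry of an irreducible ADE lattice with this last property belongs to the Weyl group.

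\section{Global stability: proofs of Main Theorems \ref{introA} and \ref{introB}}

\subsection{Semicontinuity of second cohomology}
Let $Y$ be a normal projective variety with at most du Val singularities in codimension two, and let $Y'\to Y$ be a projective resolution. Let $e(Y')$ be the number of exceptional prime divisors, \emph{not counting} the crepant ones whose center has codimension two. Those crepant divisors occur on every resolution. Comparing two resolutions with a third therefore shows that
$$\beta(Y):=b_2(Y')-e(Y')$$
is independent of $Y'$.

\begin{prop}\label{semi}
Let $\cY\to\Delta$ be a flat projective family of normal irreducible $n$-folds. Assume that $Y_0$ has at most du Val singularities in codimension two, and that $Y_t$ is smooth in codimension two for $t\ne0$. Then $\beta(Y_t)\le\beta(Y_0)$ for all small $t$.
\end{prop}

\begin{proof}
Embed $\cY\subset\mathbb P^\nu\times\Delta$ and let $P=((\mathbb P^\nu)^*)^{n-2}$. For $h\in P$, let $S_{t,h}$ be the intersection of $Y_t$ with the corresponding $n-2$ hyperplanes. Choose a projective resolution $Y_0'\to Y_0$ which is the minimal resolution outside a closed set $J\subset Y_0$ of codimension at least three. Let $S_h'\subset Y'_0$ be the preimage of $S_{0,h}$.

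There is a dense Zariski open set $P^\circ\subset P$ with the following properties.
\begin{enumerate}[(i)]
\item For $h\in P^\circ$, the surface $S_{0,h}$ avoids $J$, has du Val singularities, and has minimal resolution $S_h'$. The singularities and their resolutions are locally trivial in $h$.
\item The family $\{S_{t,h}\}$ is flat near $\{0\}\times P^\circ$, and its members with $t\ne0$ are smooth surfaces there.
\end{enumerate}
For the last assertion, note that the pairs $(t,h)$ for which $S_{t,h}$ is not a smooth surface form an analytic subset of $\Delta\times P$. It is a proper subset by Bertini's theorem. We remove from $P$ the traces on $\{0\}\times P$ of all its components other than $\{0\}\times P$ itself.

Fix $h\in P^\circ$ and finitely many loops $\lambda$ generating $\pi_1(P^\circ,h)$. Let $\gamma_\lambda$ be their monodromies on $H^2(S'_h)$, and let $I_0$ be the subspace fixed by all of them. For small $t\ne0$, the surfaces $S_{t,h'}$ are smooth for $h'$ near these loops. Let $g_\lambda$ be the resulting monodromies on $H^2(S_{t,h})$, with fixed subspace $I_t$. We prove that
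\begin{equation}\label{chain}
\beta(Y_t)\le\dim I_t\le\dim I_0\le\beta(Y_0).
\end{equation}

\emph{First inequality.} Take a resolution $Y_t'\to Y_t$ which is an isomorphism over $Y_t^{\rm reg}$. The kernel of $H^2(Y'_t)\to H^2(Y_t^{\rm reg})$ is spanned by the exceptional divisors, so $\beta(Y_t)\le b_2(Y_t^{\rm reg})$. The smooth sections $S_{t,h'}$ lie in $Y_t^{\rm reg}$. Hence restriction maps $H^2(Y_t^{\rm reg})$ into $I_t$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S1.2]{GM88}, restriction to $S_{t,h'}$ is injective on $H^2$ for general $h'$. Taking $h'$ near $h$, we see that it is injective for $h$ too.

\emph{Second inequality.} Let $\mathsf W$ be the Weyl group of $S_{0,h}$, and let $\psi:H^2(S'_h)\to H^2(S_{t,h})$ be a marking as in \S\ref{mark}. A simultaneous resolution near $(0,h')$ also serves for all nearby points of $\{0\}\times P^\circ$. By (i), it restricts there to the family $\{S'_{h'}\}$. Cover the loops by finitely many such neighborhoods. For small $t$, parallel transport on both sides along a loop then carries markings to markings. Thus
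$$\psi^{-1}g_\lambda\psi=w_\lambda\gamma_\lambda\qquad\text{for some }w_\lambda\in\mathsf W.$$

Let $x\in\psi^{-1}(I_t)$, and let $x^+$ be the dominant class in $\mathsf Wx$. Each $\gamma_\lambda$ permutes the exceptional curves, so it normalizes $\mathsf W$ and preserves dominance. Since $\gamma_\lambda x=w_\lambda^{-1}x$, the class $\gamma_\lambda x^+$ is a dominant element of $\mathsf Wx$. So $\gamma_\lambda x^+=x^+$. Therefore
$$\psi^{-1}(I_t)\subset\bigcup_{w\in\mathsf W}wI_0.$$
As $\mathsf W$ is finite, $\dim I_t\le\dim I_0$.

\emph{Third inequality.} The total space of $\{S_h'\}_{h\in P}$ is a fiber product of projective bundles over $Y'_0$. It is smooth and projective, and its $H^2$ is spanned by $H^2(Y'_0)$ and classes from $P$. By Deligne's global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{De71}, $I_0$ is the image of $H^2(Y'_0)\to H^2(S'_h)$. The $e(Y_0')$ divisors over $J$ have independent classes and do not meet $S'_h$. Hence $\dim I_0\le\beta(Y_0)$.
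\end{proof}

\subsection{Stability of the negative part}\label{models}
Let $\pi$ be a Moishezon family with a non-uniruled fiber. By Theorem \ref{known}, no fiber is uniruled. Fix any point of the base and call it $0$. We first construct projective models near this point, in the spirit of \cite[Theorem 28]{Ko22}.

After shrinking the base, choose a modification $p:\cW\to\cX$ with $\cW$ smooth and projective over the base, such that the central fiber $W_0$ has simple normal crossing support. Let $X'\subset W_0$ be the strict transform of $X_0$. Let $A$ be a general smooth relatively very ample divisor on $\cW$. Write
$$A_\cX=p_*A,\qquad A_0=A_\cX|_{X_0},\qquad p^*A_\cX=A+G,\qquad K_\cW=p^*K_\cX+R.$$
Here $G$ and $R$ are effective and $p$-exceptional, and $R$ contains every $p$-exceptional divisor. Let $c$ be the largest coefficient of $A_0$.

We take $\varepsilon=1/j$, with $j\ge2$ so large that:
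\begin{itemize}
\item $\varepsilon c<1/3$;
\item $R-\varepsilon G$ is effective with the same support as $R$;
\item $(X_0,\varepsilon A_0)$ is terminal, and $(\cX,X_0+\varepsilon A_\cX)$ is plt.
\end{itemize}
Apply Theorem \ref{mm} to $(\cW,\varepsilon A)$, with one closed disk $\mathbb D$ centered at $0$ for all $j$. From now on $\Delta$ denotes the interior of $\mathbb D$. We obtain models $\cY=\cY_j$. The divisor $A$ moves, so it is not contracted. Hence $\cY$ is terminal, and in particular smooth in codimension two.

Take a common resolution $\alpha:\cV\to\cW$, $q:\cV\to\cY$, projective over $\Delta$, on which the strict transform $X''$ of $X_0$ is smooth. Put $f=p\circ\alpha$ and $P_j=q^*(K_\cY+\varepsilon A_\cY)$, and define $F_j$ and $E_j$ by
\begin{equation}\label{FE}
\alpha^*(K_\cW+\varepsilon A)=P_j+F_j,\qquad f^*(K_\cX+\varepsilon A_\cX)=P_j+E_j.
\end{equation}
The divisor $F_j$ is effective and $q$-exceptional, and the components of $N_j:=\alpha_*F_j$ are exactly the divisors contracted by $\cW\dashrightarrow\cY$. We have
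$$F_j=E_j+\alpha^*(R-\varepsilon G).$$
Since $-E_j$ is $f$-nef and $f_*E_j=f_*F_j\ge0$, the negativity lemma gives $E_j\ge0$. Consequently all $p$-exceptional divisors are contracted on $\cY$. So the central fiber $Y_0$ is a reduced irreducible divisor, namely the transform of $X_0$, and $X''\not\subset\Supp E_j$.

Both $X_0$ and $Y_0$ are defined by the coordinate $t$. Hence \eqref{FE} shows that $(\cY,Y_0+\varepsilon A_\cY)$ is plt, and $Y_0$ is normal \cite[Proposition 5.51]{KM98}. As $Y_0$ is also Cartier, adjunction holds with no correction term. With $A_Y=A_\cY|_{Y_0}$, we get
\begin{equation}\label{disc}
a(v;Y_0)\ \ge\ a(v;Y_0,\varepsilon A_Y)\ =\ a(v;X_0,\varepsilon A_0)+v(E_j|_{X''})
\end{equation}
for every divisorial valuation $v$ of $X_0$. For a prime divisor $D\subset X_0$, put $e_j(D)=\ord_D(E_j|_{X''})$.

\begin{lemm}\label{central}
The following statements hold.
\begin{enumerate}[$(1)$]
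\item Every divisor exceptional over $X_0$ has $a(v;Y_0)>1$. The variety $Y_0$ has at most du Val singularities in codimension two.
\item For every prime divisor $D\subset X_0$, one has $\lim_{j\to\infty}e_j(D)=\sigma_D(K_{X_0})$.
\item For large $j$, every component $D$ of $N(K_{X_0})$ has $a(D;Y_0)>1$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The first assertion follows from \eqref{disc}, because $(X_0,\varepsilon A_0)$ is terminal. The same formula gives $a(v;Y_0)\ge1-\varepsilon c>2/3$ for every $v$. A klt surface singularity which is not du Val has a curve of self-intersection at most $-3$ on its minimal resolution. That curve has log discrepancy at most $2/3$, which proves the second assertion.

(2) Fix an ample divisor $A'$ on $X'$ such that $A'-p^*A_0$ is ample. By \eqref{FE}, the pullback of $p^*K_{X_0}+\varepsilon A'$ to $X''$ is the sum of a nef divisor and $E_j|_{X''}$. So $\sigma_D(p^*K_{X_0}+\varepsilon A')\le e_j(D)$, and (N1) gives $\liminf e_j(D)\ge\sigma_D(K_{X_0})$.

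For the other direction we show that $e_j(D)\le\sigma_D(K_{X_0})+\varepsilon c$. If $D$ is not contracted on $Y_0$, then \eqref{disc} gives $e_j(D)\le\varepsilon\ord_DA_0\le\varepsilon c$. Put
$$\Theta=\varepsilon A_0-\sum_{D\text{ not contracted}}e_j(D)D,$$
so that $0\le\Theta\le\varepsilon A_0$. On $X''$, write $f^*(K_{X_0}+\Theta)=P_j|_{X''}+E'$. Then $f_*E'$ is the sum of the $e_j(D)D$ over the contracted $D$. So $E'\ge0$ by the negativity lemma. By (1), every prime divisor of $Y_0$ is a divisor of $X_0$, so $E'$ is exceptional over $Y_0$. Now (N3) and (N1) give, for contracted $D$,
$$e_j(D)=\sigma_D\big(f^*(K_{X_0}+\Theta)\big)\le\sigma_D(K_{X_0})+\varepsilon c.$$

(3) By \eqref{disc}, $a(D;Y_0)\ge1-\varepsilon c+e_j(D)$. Apply (2).
\end{proof}

\begin{theo}\label{A}
Let $\pi:\cX\to\Delta$ be a Moishezon family with a non-uniruled fiber. Then $r(X_t)$ is independent of $t$.
\end{theo}

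\begin{proof}
The point $0$ was arbitrary. So it suffices to show that $r(X_0)=r(X_t)$ for very general $t$ in the disk chosen above.

\emph{Step 1: very general fibers.} For very general $t$ and all $j$, the fiber $W_t$ is a projective modification of $X_t$, and the fiber $Y_t$ of $\cY_j$ is normal and smooth in codimension two. The map $W_t\dashrightarrow Y_t$ is a birational contraction, and it contracts exactly the components of $N_j|_{W_t}$. By \eqref{FE} and (N3),
$$N_j|_{W_t}=N\big(K_{W_t}+\tfrac1jA|_{W_t}\big).$$
By (N1) these divisors increase to $N(K_{W_t})$. Applying this to one very general $t$, we see that the horizontal parts $N_j^h$ increase with $j$, and that their support is constant for $j\ge j_1$, for some $j_1$.

Put $\mathcal D=p_*N_{j_1}^h$, with prime components $\mathcal D_1,\dots,\mathcal D_k$. For very general $t$, we then have $\Supp N(K_{X_t})=\Supp\mathcal D\cap X_t$. The components of $\mathcal D_i\cap X_t$ are permuted transitively by monodromy. They have distinct classes in $H^2(X_t)$, on which monodromy acts trivially. So each $\mathcal D_i\cap X_t$ is irreducible. Hence $r(X_t)=k$, and the classes $[\mathcal D_i]\in H^2(\cX)=H^2(X_0)$ are independent.

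\emph{Step 2: $r(X_0)\ge k$.} For $j\ge j_1$ we have $f_*E_j\ge\mathcal D$, so $E_j\ge f^*\mathcal D$ by the negativity lemma. By Lemma \ref{central}(2), every component of $\mathcal D|_{X_0}$ is a component of $N(K_{X_0})$. So the span of the components of $N(K_{X_0})$ contains the $k$ independent classes $[\mathcal D_i]$.

\emph{Step 3: $r(X_0)\le k$.} Fix $j\ge j_1$ for which Lemma \ref{central}(3) holds, and take $t$ small and very general. Compute $\beta(Y_t)$ on a common resolution of $X_t$ and $Y_t$. The divisors exceptional over $Y_t$ are those exceptional over $X_t$, together with the $k$ divisors $\mathcal D_i\cap X_t$. None of them is crepant with center of codimension two. Thus
$$\beta(Y_t)=b_2(X_t)-k.$$
Compute $\beta(Y_0)$ on $X''$. By Lemma \ref{central}, the divisors exceptional over $X_0$ and the components of $N(K_{X_0})$ are all exceptional and non-crepant over $Y_0$. Thus
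$$\beta(Y_0)\le b_2(X_0)-r(X_0).$$
Proposition \ref{semi} applies to $\cY$ near $0$, and $b_2(X_t)=b_2(X_0)$. Hence $r(X_0)\le k$.
\end{proof}

\subsection{The stable base locus}

\begin{theo}\label{B}
Let $\pi:\cX\to\Delta$ be a Moishezon family such that some $K_{X_{t_0}}$ is semiample, and set $\kappa=\kappa(X_{t_0})$. Then for every $t$, each irreducible component $B'$ of the stable base locus of $K_{X_t}$ satisfies $\max\{3,n-\kappa\}\le\dim B'\le n-2$.
\end{theo}

We begin with the setting. By Theorem \ref{known}(2) and Grauert's theorem, the sheaves $\pi_*\cO(mK_\cX)$ commute with base change. So for suitable $m$, the relative base locus of $mK_\cX$ misses $X_{t_0}$, and its image in $\Delta$ is discrete.

Fix any point of the base, call it $0$, and shrink the disk so that this base locus lies in $X_0$. By \cite{BCHM10}, after replacing $m$ by a multiple, the ring
$$\mathcal R=\bigoplus_{l\ge0}H^0(X_0,lmK_{X_0})$$
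is generated in degree one. Let $\mathfrak b$ be the relative base ideal of $mK_\cX$. Its zero set $B\subset X_0$ is the stable base locus of $K_{X_0}$. We may assume $B\ne\emptyset$.

In \S\ref{models}, choose $p$ so that it also principalizes $\mathfrak b$. Then
$$p^*(mK_\cX)=M+mE,\qquad E\ge0,\qquad\Supp E=p^{-1}(B),$$
where $M$ is relatively globally generated. Let
$$g:\cW\longrightarrow\cZ=\Proj_\Delta\bigoplus_{l\ge0}(\pi p)_*\cO(lM)$$
be the associated morphism. It has connected fibers, and $\cZ$ is normal. By Nakayama's lemma, the stalk of $\pi_*\cO(lmK_\cX)$ at $0$ is generated by products of sections of $mK_\cX$. So it equals the stalk of $(\pi p)_*\cO(lM)$. It follows that $Z_0=\Proj\mathcal R$, and that $g:X'\to Z_0$ is the Iitaka fibration. In particular, $g(X')=Z_0$ and $\dim Z_0=\kappa$.

The first lemma combines Theorem \ref{A} with the usual negativity argument for very exceptional divisors; compare \cite{La11,Bi12}.

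\begin{lemm}\label{nodiv}
The set $B$ contains no divisor of $X_0$.
\end{lemm}

\begin{proof}
We have $K_\cW+\varepsilon A\sim_{\mathbb Q}(\frac1mM+\varepsilon A)+E+R$, and the term in parentheses is relatively ample. The negativity lemma for $q$ gives $F_j\le\alpha^*(E+R)$. Hence
$$0\le\alpha_*E_j\le E+\varepsilon G.$$
After passing to a subsequence, $\alpha_*E_j$ converges coefficientwise to a divisor $E-Q$, with $0\le Q\le E$. The classes $\alpha_*P_j$ then converge to $\frac1mM+Q$. Each $\alpha^*\alpha_*P_j-P_j$ is effective and $\alpha$-exceptional, so $\alpha_*P_j$ is pseudo-effective on every component of $W_0$. The same is therefore true of $\frac1mM+Q$.

We claim that $Q=0$. Suppose not, and let $d=\dim g(\Supp Q)$. If $d=n$, then $g$ is bimeromorphic and two distinct divisors dominate the divisor $Z_0$ of the normal space $\cZ$. This is impossible, so $d\le n-1$.

Write $W_0=\sum m_i\Gamma_i$ and $Q=\sum x_im_i\Gamma_i$. For divisors supported in $W_0$, put
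$$\langle\Gamma,\Gamma'\rangle=\Gamma\cdot\Gamma'\cdot M^d\cdot A^{n-1-d}.$$
If $\Gamma_i\subset\Supp Q$, then $M^{d+1}\cdot\Gamma_i=0$. The pseudo-effectivity above then gives $\langle Q,\Gamma_i\rangle\ge0$. Since $\langle W_0,\Gamma_i\rangle=0$ for all $i$, we obtain
$$0\le\langle Q,Q\rangle=-\sum_{i<i'}(x_i-x_{i'})^2m_im_{i'}\langle\Gamma_i,\Gamma_{i'}\rangle.$$
For $i\ne i'$, the number $\langle\Gamma_i,\Gamma_{i'}\rangle$ is nonnegative, and it is positive if $\dim g(\Gamma_i\cap\Gamma_{i'})\ge d$. In that case, then, $x_i=x_{i'}$.

Let $z$ be a general point of a $d$-dimensional component of $g(\Supp Q)$. Whenever $\Gamma_i\cap\Gamma_{i'}$ meets $g^{-1}(z)$, its image contains that component, so $x_i=x_{i'}$. Since $g^{-1}(z)$ is connected, all the $\Gamma_i$ meeting it have the same $x_i$. But this fiber meets both $\Supp Q$ and $X'$, and $X'\not\subset\Supp Q$. This contradiction proves the claim.

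By the negativity lemma, $E_j\ge\alpha^*\alpha_*E_j$. So for any prime divisor $D\subset X_0$, Lemma \ref{central}(2) gives
$$\sigma_D(K_{X_0})\ge\lim\ord_D(\alpha_*E_j|_{X'})=\ord_D(E|_{X'}).$$
Theorem \ref{A} gives $r(X_0)=r(X_{t_0})=0$. Hence $\ord_D(E|_{X'})=0$, that is, $D\not\subset B$.
\end{proof}

Put $T=g(X'\cap\Supp E)\subset Z_0$.

\begin{lemm}\label{small}
One has $\dim T\le n-3$.
\end{lemm}

\begin{proof}
We work on $X'$, and keep the letters $p$, $g$, $M$, $E$ for their restrictions. Put $F=K_{X'/X_0}+E$. Then $|lmK_{X'}|=|lM|+lmF$ for all $l\ge1$. It follows that $H^0(X',l'M+lmF)=H^0(X',l'M)$ for all $l'\ge l$, and hence
\begin{equation}\label{push}
g_*\cO_{X'}(lmF)=\cO_{Z_0}\qquad\text{for all }l\ge0.
\end{equation}

Suppose that $\dim T\ge n-2$. Let $\Sigma$ be the intersection of $n-2$ very general members of $|M|$. It is a smooth projective surface, possibly disconnected, and $C_0:=\Sigma\cap\Supp E$ is a nonempty curve.

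The members of $|M|$ are pulled back from hyperplane sections of $Z_0$. At each cut, a very general hyperplane avoids the associated points of the countably many sheaves $R^1g_*\cO(lmF)$. So \eqref{push} gives $g_*\cO_\Sigma(lmF)=g_*\cO_\Sigma$ for all $l$.

By adjunction, $K_\Sigma$ is $\mathbb Q$-linearly equivalent over $Z_0$ to the effective divisor $F|_\Sigma$. Let $\tau:\Sigma\to S$ be a minimal model of $\Sigma$ over $Z_0$. Then
$$F|_\Sigma=\tau^*F_S+K_{\Sigma/S},\qquad F_S=\tau_*(F|_\Sigma)\ge0.$$
By abundance for surfaces, $F_S$ is semiample over $Z_0$. On the other hand, we have just seen that all relative sections of $lmF_S$ vanish on $F_S$. So $F_S=0$, and
\begin{equation}\label{surf}
F|_\Sigma=K_{\Sigma/S}.
\end{equation}

By Lemma \ref{nodiv}, every component of $E$ is exceptional over $X_0$, so it has coefficient greater than $1$ in $F$. By \eqref{surf}, every component of $C_0$ is $\tau$-exceptional, with coefficient greater than $1$ in $K_{\Sigma/S}$.

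Let $C$ be any other $\tau$-exceptional curve. By \eqref{surf}, it lies in a $p$-exceptional prime divisor $\Gamma\subset X'$. Over $X_0\setminus B$, the system $|M|$ is the pullback of a base point free system. Since $\dim p(\Gamma)\le n-2$, our $n-2$ general members cut $p(\Gamma)\setminus B$ in a set of dimension at most zero. Thus $p(C\setminus C_0)$ is a single point outside $B$. By continuity, $p(C)$ is that point, and so $C\cap C_0=\emptyset$.

Therefore $C_0$ is a union of connected components of the exceptional locus of $\tau$. But $\tau$ is a sequence of blow-ups of points on smooth surfaces. Each such connected component contains the curve created by its first blow-up, which has coefficient $1$ in $K_{\Sigma/S}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The upper bound is Lemma \ref{nodiv}. For the lower bound, let $\mathcal G\subset\cX\times_\Delta\cZ$ be the image of $\cW$. Let $\mathcal E$ and $G'$ be the images in $\mathcal G$ of $\Supp E$ and of $X'$.

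The space $\mathcal G$ maps to the blow-up of $\mathfrak b$. So $\mathcal E$, which is the preimage of $B$, is the support of a Cartier divisor and has pure dimension $n$. The projection $\mathcal G\to\cX$ is an isomorphism over $\cX\setminus B$. So the central fiber of $\mathcal G$ is $G'\cup\mathcal E$ as a set.

Let $z\in\cZ$ be in the image of $\mathcal E$. The fiber of $\mathcal G\to\cZ$ over $z$ is connected, being the image of $g^{-1}(z)$. It meets $\mathcal E$, and it meets $G'$ because $g(X')=Z_0$. Hence it meets $G'\cap\mathcal E$, which means that $z\in T$. Thus $\mathcal E\subset B\times T$.

Every irreducible component $B'$ of $B$ is the image of a component of $\mathcal E$. So $n\le\dim B'+\dim T$. Finally, $\dim T\le\min\{n-3,\kappa\}$ by Lemma \ref{small} and the inclusion $T\subset Z_0$.
\end{proof}

\section{Applications: semiampleness and minimal manifolds of general type}

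\subsection{Global stability of semiampleness}

\begin{coro}\label{C}
Let $\pi:\cX\to\Delta$ be a Moishezon family such that some $K_{X_{t_0}}$ is semiample. Assume that $n\le4$ or $\kappa(X_{t_0})\le1$. Then every $K_{X_t}$ is semiample, $K_\cX$ is $\pi$-semiample over a Zariski neighborhood of each point of $\Delta$, and $h^i(X_t,mK_{X_t})$ is independent of $t$ for all $i\ge0$ and $m\ge1$.
\end{coro}

\begin{proof}
By Theorem \ref{B}, the stable base locus of each $K_{X_t}$ is empty. Since pluricanonical sections extend, the relative base locus of a suitable $mK_\cX$ misses $X_t$. Its image is an analytic subset of $\Delta$ not containing $t$. This proves the first two assertions.

For the last one we argue as in \cite{LRW25}. The fibers are in Fujiki's class $\mathcal C$, and $K_\cX$ is $\pi$-semiample locally over $\Delta$. By N. Nakayama \cite[Corollary 3.15]{Na87}, all the sheaves $R^i\pi_*\cO(mK_\cX)$ with $m\ge1$ are then locally free. By descending induction on $i$, they commute with base change.
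\end{proof}

\begin{rema}\label{nef}
In Theorem \ref{B} and Corollary \ref{C}, it is enough to assume that $K_{X_{t_0}}$ is nef and that $X_{t_0}$ is bimeromorphic to a good minimal model $Y$. Indeed, on a common projective resolution $W$, the pullbacks of $K_{X_{t_0}}$ and $K_Y$ both equal $K_W-N(K_W)$. So $K_{X_{t_0}}$ is semiample.

Such a model exists for non-uniruled manifolds of dimension at most three, for manifolds of general type \cite{BCHM10}, and for fourfolds with $\kappa\ge1$ \cite{La11}. Thus \cite[Conjecture 1.13]{LRW25} holds for Moishezon families with $n\le3$, and for those with $n=4$ and $\kappa\ge1$. For the remaining Moishezon fourfolds it follows from the abundance conjecture for projective fourfolds.
\end{rema}

\subsection{Minimal manifolds of general type}

\begin{coro}\label{D}
Let $\pi:\cX\to\Delta$ be any smooth family such that some $K_{X_{t_0}}$ is nef and big. Then every fiber is isomorphic in codimension one to a projective minimal model of general type. If $n\le4$, then every $K_{X_t}$ is semiample and big.
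\end{coro}

\begin{proof}
The fiber $X_{t_0}$ is Moishezon, and $K_{X_{t_0}}$ is semiample by Remark \ref{nef}. Kawamata--Viehweg vanishing on a projective modification gives $H^i(X_{t_0},lK_{X_{t_0}})=0$ for $i>0$ and $l\ge2$. So the generic value of $h^0(X_t,lK_{X_t})$ is $\chi(X_{t_0},lK_{X_{t_0}})$. By upper semicontinuity, this number is a lower bound for every $t$. Hence all $K_{X_t}$ are big, and $\pi$ is a Moishezon family.

By Theorem \ref{A}, $r(X_t)=0$ for all $t$. Let $W\to X_t$ be a modification from a projective manifold. A minimal model of $W$ exists by \cite{BCHM10}, and it contracts exactly the components of $N(K_W)$. These are the divisors exceptional over $X_t$. This proves the first assertion. The second follows from Corollary \ref{C}.
\end{proof}

\begin{rema}
S.-T. Yau asked whether a compact complex manifold that deforms to a K\"ahler--Einstein manifold of nonpositive scalar curvature must be K\"ahler. The examples of \cite{Li26} give a negative answer from dimension four on. Corollary \ref{D} shows what survives in dimension four when the curvature is negative. Every fiber of a smooth family containing a canonically polarized fourfold is a crepant resolution of its canonical model. By pulling back the metric of \cite{EGZ09}, it carries a singular K\"ahler--Einstein metric with locally bounded potentials.
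\end{rema}

\end{document}
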